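\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cP}{\mathscr P}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}

\title[Square-free values of random polynomials via Riemann sums]
{Square-free values of random polynomials\\ via Riemann sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Sofos's asymptotic for the mean square error in counting square-free values of random polynomials, with a smaller error term and in a wider range.
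\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For $P\in\Z[t]$ let $\varrho_P(q)$ be the number of roots of $P$ in $\Z/q\Z$, and put
\[
E_P(x):=\#\{1\leq n\leq x: P(n)\text{ square-free}\}-\fS_Px,
\qquad
\fS_P:=\prod_{\ell\text{ prime}}\left(1-\frac{\varrho_P(\ell^2)}{\ell^2}\right).
\]
One expects that $E_P(x)=o(x)$. This is known in degree at most $3$ by the work of Hooley \cite{Hooley}, and a recent preprint \cite{OpenAI} announces it for irreducible quartics. Granville \cite{Granville} deduced the general case from the abc-conjecture.

Averages over $P$ were studied by Filaseta \cite{Filaseta}, Shparlinski \cite{Shparlinski}, Browning--Shparlinski \cite{BS} and Jelinek \cite{Jelinek}. Let $\cP_d(H)$ be the set of integer polynomials of degree $d$ with all coefficients in $[-H,H]$, and let
\begin{equation}\label{eq:gamma}
\gamma_0:=-4\frac{\zeta(-1/2)}{\zeta(2)^2}
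\prod_{\ell\text{ prime}}\left(1-\frac{2-\ell^{-1/2}+\ell^{-1}}{(\ell+1)^2}\right)=0.192\ldots\ .
\end{equation}
For integers $d,x\geq3$, Sofos \cite[Theorem 1.1]{Sofos} proved that
\begin{equation}\label{eq:sofos}
(2H)^{-d-1}\sum_{P\in\cP_d(H)}|E_P(x)|^2=\gamma_0x^{1/2}+
\begin{cases}
O(x^{1/2-\delta}),& x\leq H^\alpha,\ \ 0<\alpha<\frac1{d+3},\\[2pt]
O(x^{4/9+\epsilon}),& x\leq H^\beta,\ \ 0<\beta<\frac1{d+28/9},
\end{cases}
\end{equation}
for some $\delta=\delta(\alpha)>0$ and every $\epsilon>0$. Simhi \cite[Theorem 1.1, Proposition 1.3]{Simhi} then used Fourier analysis and martingales to find the limit of the $m$-th moment of $E_P(x)/x^{1/4}$ when $H\geq x^{C_dm^2}$, for a suitable constant $C_d$, and the limiting distribution when $x=H^{o(1)}$.

Our aim is a simple proof of \eqref{eq:sofos}. The argument gives the following stronger statement.

\begin{theorem}\label{thm:main}
Let $d$ and $x$ be positive integers.
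\begin{enumerate}
\item For every $0<\alpha<2/9$ there is $\delta=\delta(\alpha)>0$ such that, if $x\leq H^\alpha$, then
\[
(2H)^{-d-1}\sum_{P\in\cP_d(H)}|E_P(x)|^2=\gamma_0x^{1/2}+O_{d,\alpha}(x^{1/2-\delta}).
\]
\item If $x\leq H^{1/6}$, then
\[
(2H)^{-d-1}\sum_{P\in\cP_d(H)}|E_P(x)|^2=\gamma_0x^{1/2}+O_d(x^{1/3}).
\]
\end{enumerate}
\end{theorem}

Part (2) alone contains both cases of \eqref{eq:sofos}, because there $\alpha,\beta<1/6$. Moreover, $d$ is then less than $1/\alpha$ or $1/\beta$, so the implied constant can be taken to depend only on $\alpha$ or $\beta$.

In \cite{Sofos} the second moment is split into sums of size $x^2$ and $x$, which are evaluated separately and whose leading terms cancel. The term $\gamma_0x^{1/2}$ is reached by moving a Perron integral past $\Re(s)=-1/2$, which calls for pointwise and mean value estimates for $\zeta$. We instead absorb the singular series into a weight of mean zero. A single congruence count then shows that the second moment is close to a series of non-negative terms,
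\begin{equation}\label{eq:W}
W(x):=\frac1{\zeta(2)^2}\sum_{q=1}^\infty h(q)\,\psi\Big(\frac xq\Big),
\qquad \psi(t):=\{t\}(1-\{t\}).
\end{equation}
Here $\{t\}$ is the fractional part and $h$ is the multiplicative function given by
\begin{equation}\label{eq:h}
h(\ell)=\frac{\ell}{(\ell-1)(\ell+1)^2},\qquad
h(\ell^2)=\frac{\ell^3}{(\ell-1)(\ell+1)^2},\qquad
h(\ell^i)=0\quad(i\geq3).
\end{equation}
Since $h$ resembles the indicator function of the squares, $W(x)$ behaves like $\sum_b\psi(x/b^2)$. This is a Riemann sum for an integral proportional to $x^{1/2}$, which explains the order of magnitude and makes complex analysis unnecessary. We use only the Chinese remainder theorem, Hensel's lemma, the divisor bound, and the classical formula \eqref{eq:zeta}, whose sole purpose is to identify the constant.

\begin{remark}[Earlier ideas]
The polynomials $t+c$ correspond to square-free numbers in short intervals. Their variance was found by Hall \cite{Hall}, in a range that also has exponent $2/9$, and our proof is in the spirit of that work. The use of $\psi$ to express the variance of a sifted set appears already in Hausman--Shapiro \cite{HS}. Truncating the M\"obius sum and bounding $\varrho_P$ by Hensel's lemma are standard; see \cite{BS,Sofos}. Simhi \cite{Simhi}, building on Gorodetsky--Mangerel--Rodgers \cite{GMR}, also subtracts the mean before taking moments. The first step of our base-$n$ count in Lemma \ref{lem:model} occurs, for $v=0$, in \cite[Lemma 2.2]{Simhi}. Finally, Lemma \ref{lem:pair} extends the local density in \cite[Lemma 3.4]{Sofos} to all moduli, and the convolution in Lemma \ref{lem:W} is the elementary form of the factorisation in \cite[Lemma 4.4]{Sofos}. No result of these papers is assumed below.
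\end{remark}

\begin{notation}
The letter $\ell$ always denotes a prime, $d$ and $x$ are positive integers, and $H\geq1$. Implied constants may depend on $d$ and on an arbitrarily small $\epsilon>0$. We write $\mu,\varphi,\tau$ for the M\"obius, Euler and divisor functions. We regard $\mu^2$ as the indicator function of the square-free elements of $\Z$, so that $\mu^2(0)=0$.

The symbols $\Prob$ and $\E$ refer to a uniformly random $P=c_0+c_1t+\dots+c_dt^d$ in $\cP_d(H)$, and $\|X\|:=(\E X^2)^{1/2}$. The coefficients are independent, and for all integers $q\geq1$ and $r$ they satisfy
\begin{equation}\label{eq:class}
\Prob\big(c_i\equiv r\md q\big)=\frac1q+O\Big(\frac1H\Big).
\end{equation}
\end{notation}

\section{Preparations}

Throughout the proof we set
\[
z:=H^{1/3}\qquad\text{and}\qquad
\fS_P(z):=\sum_{k\leq z}\mu(k)\frac{\varrho_P(k^2)}{k^2}.
\]
With this choice, $z^2/H$ and $1/z$ both equal $H^{-1/3}$.

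\begin{lemma}\label{lem:series}
We have $\|\fS_P-\fS_P(z)\|\ll H^{-1/6+\epsilon}$.
\end{lemma}

\begin{proof}
Let $C$ be the content of $P$ and let $R$ be the resultant of $P$ and $P'$. Thus $C\mid R$ and $R\ll H^{2d-1}$. If $R=0$, then $P$ vanishes at a root of $P'$, which leaves at most $d-1$ values of $c_0$ once $c_1,\dots,c_d$ are fixed. Since $|\fS_P-\fS_P(z)|\leq1+z$, such $P$ contribute $O(z^2/H)$ to the mean square.

Now let $R\neq0$. If $\ell\nmid C$, then $P$ has at most $d$ roots modulo $\ell$, so $\varrho_P(\ell^2)\leq d\ell$. If $\ell\nmid R$, these roots are simple and Hensel's lemma gives $\varrho_P(\ell^2)\leq d$. Using $\varrho_P(\ell^2)\leq\ell^2$ for $\ell\mid C$, we get
\[
\sum_{k=1}^\infty\mu^2(k)\frac{\varrho_P(k^2)}{k^{3/2}}
\leq\prod_{\ell\nmid R}\Big(1+\frac d{\ell^{3/2}}\Big)
\prod_{\ell\mid R}\Big(2^d\gcd(\ell,C)^{1/2}\Big)
\ll\tau(|R|)^dC^{1/2}\ll H^\epsilon C^{1/2}.
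\]
Hence $\sum_k\mu(k)\varrho_P(k^2)k^{-2}$ converges absolutely to $\fS_P$, and its tail beyond $z$ is $O(z^{-1/2}H^\epsilon C^{1/2})$ by Rankin's trick. It remains to square and average, noting that by \eqref{eq:class},
\[
\E\, C\leq\sum_{m\leq H}m\,\Prob(m\mid c_0,\ m\mid c_1)\ll\sum_{m\leq H}\frac1m\ll H^\epsilon.\qedhere
\]
\end{proof}

\section{Passage to the model}

We model $\mu^2(v)$ and $E_P(x)$ respectively by
\[
f(v):=\sum_{\substack{k\leq z\\ k^2\mid v}}\mu(k)
\qquad\text{and}\qquad
M_P(x):=\sum_{n\leq x}f(P(n))-\fS_P(z)x.
\]

\begin{lemma}\label{lem:model}
For $x\leq H$ we have $\|E_P(x)-M_P(x)\|\ll xH^{-1/6+\epsilon}$.
\end{lemma}

\begin{proof}
Put $\Delta:=\mu^2-f$. By Lemma \ref{lem:series} and the triangle inequality, it suffices to show that $\E\,\Delta(P(n))^2\ll H^{-1/3+\epsilon}$ for each $1\leq n\leq H$.

Let $N:=(d+1)Hn^d$, so that $|P(n)|\leq N\ll H^{d+1}$. Fix $v\in\Z$ and read the equation $P(n)=v$ in base $n$. For $i<d$, reducing it modulo $n^{i+1}$ shows that $c_0,\dots,c_{i-1}$ determine $c_i$ modulo $n$. The equation itself then determines $c_d$. Thus there are at most $(3H/n)^d$ solutions $P$, whence $\Prob(P(n)=v)\ll1/N$.

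We have $|\Delta(0)|\leq z$. For $0<|v|\leq N$, the identity $\mu^2(v)=\sum_{k^2\mid v}\mu(k)$ and the divisor bound give $|\Delta(v)|\leq\#\{k>z:k^2\mid v\}\ll H^\epsilon$. Therefore
\[
\E\,\Delta(P(n))^2\ll\frac1N\sum_{|v|\leq N}\Delta(v)^2
\ll\frac{z^2}N+\frac{H^\epsilon}N\sum_{k>z}\frac N{k^2}
\ll\frac{z^2}H+\frac{H^\epsilon}z.\qedhere
\]
\end{proof}

\section{Fractional parts}

The next estimate places no restriction on the size of $n$ and $m$. For this reason it also handles the terms of $M_P(x)^2$ that involve $\fS_P(z)$.

\begin{lemma}\label{lem:pair}
Uniformly for all positive integers $a,b,n,m$ we have
\[
\Prob\big(a\mid P(n),\ b\mid P(m)\big)=\frac{\gcd(a,b,n-m)}{ab}+O\Big(\frac1H\Big).
\]
\end{lemma}

\begin{proof}
Let $g:=\gcd(a,b)$ and fix all $c_i$ with $i\geq2$. Then $P(n)-P(m)=(n-m)(c_1+e)$ for a fixed integer $e$. The two conditions are congruences for $c_0$. They are compatible exactly when $g\mid(n-m)(c_1+e)$, that is, for $c_1$ in one class modulo $g/\gcd(g,n-m)$. In that case they hold for $c_0$ in exactly one class modulo $ab/g$. Now apply \eqref{eq:class} to $c_0$ and then to $c_1$.
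\end{proof}

\begin{lemma}\label{lem:variance}
With $W$ as in \eqref{eq:W}, we have $\|M_P(x)\|^2=W(x)+O(x^2H^{-1/3+\epsilon})$.
\end{lemma}

\begin{proof}
Choose an integer $L\geq x$ divisible by $k^2$ for all $k\leq z$, and let
\[
u(n):=\mathbf 1_{n\leq x}-\frac xL\qquad(1\leq n\leq L).
\]
The mean of $f(P(n))$ over $1\leq n\leq L$ is $\fS_P(z)$, so $M_P(x)=\sum_{n\leq L}u(n)f(P(n))$. We square this and apply Lemma \ref{lem:pair}, writing the greatest common divisor as the sum of $\varphi(q)$ over its divisors $q$. Since $\sum_n|u(n)|\leq2x$, we obtain
\begin{equation}\label{eq:square}
\|M_P(x)\|^2=\sum_{j,k\leq z}\frac{\mu(j)\mu(k)}{j^2k^2}
\sum_{q\mid\gcd(j,k)^2}\varphi(q)
\sum_{\substack{n,m\leq L\\ n\equiv m\md q}}u(n)u(m)
+O\Big(\frac{x^2z^2}H\Big).
\end{equation}
Let $\theta:=\{x/q\}$. As $q\mid L$, the sum of $u$ over a residue class modulo $q$ is $1-\theta$ for $q\theta$ of the classes and $-\theta$ for the others. Hence the sum over $n,m$ equals
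\[
q\theta(1-\theta)^2+q(1-\theta)\theta^2=q\,\psi(x/q).
\]
This lies in $[0,x]$, so the term $(j,k)$ in \eqref{eq:square} has modulus at most $x/\operatorname{lcm}(j,k)^2$. After this substitution we may thus extend the sum to all $j,k\geq1$, at a cost of at most $x\sum_{r>z}\tau(r)^2r^{-2}\ll xz^{-1+\epsilon}$. The extended sum converges absolutely and equals
\[
\sum_{q=1}^\infty q\,\varphi(q)\,\psi\Big(\frac xq\Big)
\Bigg(\sum_{\substack{k\geq1\\ q\mid k^2}}\frac{\mu(k)}{k^2}\Bigg)^2.
\]
The sum over $k$ is $\zeta(2)^{-1}\prod_{\ell\mid q}(1-\ell^2)^{-1}$ if $q$ is cube-free, and $0$ otherwise. By \eqref{eq:h}, the last display is therefore $W(x)$.
\end{proof}

\section{Riemann sums}

To name the constant we need the formula \cite[Equation (2.1.6)]{Titchmarsh}
\begin{equation}\label{eq:zeta}
\zeta(s)=s\int_0^\infty\frac{1/2-\{t\}}{t^{s+1}}\,\mathrm dt,\qquad-1<s<0.
\end{equation}

\begin{lemma}\label{lem:riemann}
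For all real $y>0$ we have
\[
\sum_{b=1}^\infty\psi\Big(\frac y{b^2}\Big)=-4\zeta(-1/2)\,y^{1/2}+O(y^{1/3}),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
The sum equals $\int_0^\infty\psi(y/\lceil\xi\rceil^2)\,\mathrm d\xi$. The function $\psi$ is $1$-Lipschitz with values in $[0,1]$, and $0\leq\xi^{-2}-\lceil\xi\rceil^{-2}\leq2\xi^{-3}$. Hence replacing $\lceil\xi\rceil$ by $\xi$ changes the integral by at most
\[
\int_0^\infty\min\{1,2y\xi^{-3}\}\,\mathrm d\xi=\tfrac32(2y)^{1/3}.
\]
Substituting $t=y/\xi^2$, integrating by parts and using \eqref{eq:zeta} with $s=-1/2$ gives
\[
\int_0^\infty\psi\Big(\frac y{\xi^2}\Big)\mathrm d\xi
=\frac{y^{1/2}}2\int_0^\infty\frac{\psi(t)}{t^{3/2}}\,\mathrm dt
=y^{1/2}\int_0^\infty\frac{1-2\{t\}}{t^{1/2}}\,\mathrm dt
=-4\zeta(-1/2)\,y^{1/2}.
\]
The boundary terms vanish because $0\leq\psi(t)\leq\min\{1,t\}$.
\end{proof}

\begin{lemma}\label{lem:W}
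We have $W(x)=\gamma_0x^{1/2}+O(x^{1/3})$, with an absolute implied constant.
\end{lemma}

\begin{proof}
We have $h(q)=\sum_{ab^2=q}w(a)$, where $w$ is the multiplicative function defined by
\begin{equation}\label{eq:w}
\sum_{i\geq0}w(\ell^i)T^i=(1-T^2)\big(1+h(\ell)T+h(\ell^2)T^2\big).
\end{equation}
By \eqref{eq:h},
\[
w(\ell)=-w(\ell^3)=h(\ell)\ll\ell^{-2},\qquad
w(\ell^2)=h(\ell^2)-1\ll\ell^{-1},\qquad
w(\ell^4)=-h(\ell^2)\ll1,
\]
while $w(\ell^i)=0$ for $i\geq5$. Thus $\sum_a|w(a)|a^{-1/3}=\prod_\ell(1+O(\ell^{-4/3}))$ is finite. Lemma \ref{lem:riemann} with $y=x/a$ now gives
\[
\zeta(2)^2W(x)=\sum_{a=1}^\infty w(a)\sum_{b=1}^\infty\psi\Big(\frac x{ab^2}\Big)
=-4\zeta(-1/2)\,x^{1/2}\sum_{a=1}^\infty\frac{w(a)}{a^{1/2}}+O(x^{1/3}),
\]
all series being absolutely convergent. Taking $T=\ell^{-1/2}$ in \eqref{eq:w} shows that the last series has Euler factors
\[
\Big(1-\frac1\ell\Big)\Big(1+\frac{\ell^{1/2}+\ell^2}{(\ell-1)(\ell+1)^2}\Big)
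=1-\frac1\ell+\frac{\ell^{-1/2}+\ell}{(\ell+1)^2}
=1-\frac{2-\ell^{-1/2}+\ell^{-1}}{(\ell+1)^2},
\]
in agreement with \eqref{eq:gamma}.
\end{proof}

\section{Conclusion of the proof}

Let $x\leq H$, fix $0<\epsilon<1/6$ and put $\eta:=xH^{-1/6+\epsilon}$. Lemmas \ref{lem:model}, \ref{lem:variance} and \ref{lem:W} give
\[
\|E_P(x)\|=\|M_P(x)\|+O(\eta)
\qquad\text{and}\qquad
\|M_P(x)\|^2=\gamma_0x^{1/2}+O(x^{1/3}+\eta^2).
\]
In particular $\|M_P(x)\|\ll x^{1/4}+\eta$. We square the first estimate and use $\#\cP_d(H)=(2H)^{d+1}(1+O(1/H))$ to obtain
\[
(2H)^{-d-1}\sum_{P\in\cP_d(H)}|E_P(x)|^2
=\gamma_0x^{1/2}+O\big(x^{1/3}+x^{1/4}\eta+\eta^2\big).
\]
If $x\leq H^\alpha$, then $\eta\leq x^{1-(1/6-\epsilon)/\alpha}$. For $\alpha<2/9$ and $\epsilon$ small in terms of $\alpha$, this exponent is less than $1/4$, which proves part (1) of Theorem \ref{thm:main}. For $\alpha=1/6$ and $\epsilon=1/72$ we get $\eta\leq x^{1/12}$, which proves part (2). \qed

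\end{document}
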